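# Capacity and exact asymptotics for the trapped modes of an elastic plate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Förster proved that a local reduction of Young's modulus in a plate with zero Poisson ratio creates eigenvalues $E_k\uparrow\Lambda$ with $\log(\Lambda-E_k)=-2k\log k+o(k\log k)$, and asked for the next term. We show that this term is given by the logarithmic capacity of the inclusion, which may be rough and disconnected. For a smooth simply connected inclusion, and all couplings outside a discrete set, we determine $\Lambda-E_k$ up to a factor $1+o(1)$. We also make the weak-coupling asymptotics uniform in $k$.

## 1. Introduction

### The operator

Let $J=(-\pi/2,\pi/2)$ and $G=\mathbb R^2\times J$. We write points as $(x,t)$ and put $z=x_1+ix_2$. Let $H$ consist of the fields $v\in L^2(G;\mathbb C^3)$ such that $v_1,v_2$ are even in $t$ with zero mean over $J$, and $v_3$ is odd. Put $Qv=\sqrt2\,\operatorname{sym}\nabla v$ for $v\in H\cap H^1$.

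Throughout, $f:\mathbb R^2\to[0,1]$ is measurable, compactly supported, and not zero almost everywhere. For $0\le\alpha<1$, let $A_\alpha$ be the operator in $H$ with quadratic form
$$\int_G(1-\alpha f(x))\,|Qv|^2\,dx\,dt .$$
This is the operator $A^{(4)}_\alpha$ of [F]. Its eigenvalues are embedded eigenvalues of the full elasticity operator of the plate.

We use the following facts from [FW1] and [F, §§2–3]. The Fourier transform in $x$ decomposes $A_0$ into operators $A(\xi)=Q(\xi)^*Q(\xi)$ with compact resolvent. Their lowest eigenvalue $\lambda(|\xi|)$ is continuous and, by Korn's inequality, tends to infinity with $|\xi|$. It attains its minimum $\Lambda$ only at $|\xi|=\kappa$. Near this circle it is simple and analytic, and
$$\lambda(r)=\Lambda+q^2(r-\kappa)^2+O(|r-\kappa|^3),\qquad \Lambda\approx1.8878,\quad \kappa\approx0.6321,\quad q\approx0.8497 .$$
For $|\xi|=\kappa$ the normalised eigenfunction is $(i\,a(t)\xi/\kappa,\ b(t))$, where $a,b$ are explicit smooth real functions. We write $\|a\|$ for the norm in $L^2(J)$.

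Let $E_1\le E_2\le\cdots$ be the eigenvalues of $A_\alpha$ below $\Lambda$, counted with multiplicity, and put
$$\gamma_k=\gamma_k(\alpha)=\sqrt{\Lambda-E_k}.$$

### Previous results

Förster [F] proved that
$$\log(\Lambda-E_k)=-2k\log k+o(k\log k).\tag{1.1}$$
His proof treats radial $f$, and by comparison any $f$ bounded away from zero on some disc. He also proved that $\gamma_k=\alpha\mu_k+o(\alpha)$ as $\alpha\to0$ for each fixed $k$, where the $\mu_k$ are the eigenvalues of a compact model operator. He posed the problem of refining (1.1) as Filonov and Pushnitski [FP] had done for the Pauli operator, where the second term is given by logarithmic capacity.

To my knowledge, (1.1) has remained the best result on the accumulation rate for this operator. Later work on the plate concerns holes [FW2] and cracks [HW]. Hainzl and Seiringer [HS] refined the weak-coupling theory of [LSW] for scalar operators with degenerate symbols.

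Recently Pelekanos and Leem [PL] proved a sharp capacity law for a different operator, the far-field operator of a planar impedance obstacle. They assume that the obstacle is simply connected, has analytic boundary, and contains its conformal centre. They use Faber polynomials and Vekua operators, classical tools that also appear in §§4–5 below.

### New results

Let $K$ be the essential support of $f$. Let $K_*\subset K$ be the set of points at which $\{f>0\}$ has positive upper Lebesgue density. Write $\operatorname{Cap}$ for inner logarithmic capacity. Since $K_*$ has positive area, $\operatorname{Cap}K_*>0$.

**Theorem 1 (second term).** *For every $f$ and every $\alpha\in(0,1)$ there are infinitely many $E_k$, and*
$$e\kappa\operatorname{Cap}K_*\le\liminf_{k\to\infty}k(\Lambda-E_k)^{1/(2k)}\le\limsup_{k\to\infty}k(\Lambda-E_k)^{1/(2k)}\le e\kappa\operatorname{Cap}K .$$
*Suppose that $\operatorname{Cap}K_*=\operatorname{Cap}K$, or that $\{f>0\}$ is, up to a null set, an open set with finitely many components. Then*
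$$\log(\Lambda-E_k)=-2k\log k+2k\log(e\kappa\operatorname{Cap}K)+o(k).\tag{1.2}$$

For the exact asymptotics we make the following assumption.

**(H)** $\Omega$ is a bounded simply connected domain with $C^\infty$ boundary, and $f=0$ outside $\Omega$. With $\delta(x)=\operatorname{dist}(x,\partial\Omega)$,
$$f(x)=(f_0(x)+o(1))\,\delta(x)^\beta\quad\text{uniformly as }\delta(x)\to0,\ x\in\Omega .$$
Here $\beta\ge0$, and $f_0$ is continuous on $\overline\Omega$ and positive on $\partial\Omega$.

No regularity is required of $f$ in the interior. Let $c=\operatorname{Cap}\overline\Omega$, and let $\Psi(\zeta)=c\zeta+O(1)$ map $\{|\zeta|>1\}$ conformally onto $\mathbb C\setminus\overline\Omega$. On $\partial\Omega$ put
$$\rho_0=\frac{4\alpha f_0}{4-3\alpha f_0}\quad\text{if }\beta=0,\qquad \rho_0=\alpha f_0\quad\text{if }\beta>0,$$
and let
$$\mathfrak g=\exp\frac1{2\pi}\int_0^{2\pi}\log\rho_0(\Psi(e^{i\vartheta}))\,d\vartheta .$$

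**Theorem 2 (exact asymptotics).** *Assume (H). There is a set $\Xi\subset(0,1)$ that can accumulate only at $1$, and there are integers $d(\alpha)\ge0$, equal to zero for small $\alpha$, with the following property. For $\alpha\in(0,1)\setminus\Xi$ and $j\in\{0,1\}$, as $n\to\infty$,*
$$\Lambda-E_{2n+j+d(\alpha)}\sim\left(\frac{\|a\|^2\,\Gamma(\beta+1)\,\mathfrak g}{2q\kappa}\right)^{2}\left(\frac{2n}{c}\right)^{4-2\beta}\left(\frac{e\kappa c}{2n}\right)^{4n}.\tag{1.3}$$
*For every $\alpha\in(0,1)$, including $\alpha\in\Xi$, formula (1.2) holds with remainder $O(\log k)$.*

The set $\Xi$ and the shift $d(\alpha)$ are defined in (2.5). For $f=1_\Omega$ we have $\beta=0$ and $\mathfrak g=4\alpha/(4-3\alpha)$, so the right side of (1.3) depends on the shape only through its capacity.

**Theorem 3 (uniform weak coupling).** *For every $f$ there is a constant $C_0$ such that, for all $k$ and all $\alpha\in(0,1)$ with $C_0\alpha<1$,*
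$$\frac{\alpha\mu_k}{1+C_0\alpha}\le\gamma_k(\alpha)\le\frac{\alpha\mu_k}{1-C_0\alpha}.$$
*The lower bound holds for all $\alpha\in(0,1)$.*

**Notation.** We put $\nu=\kappa/2$. For compact operators, $\lambda_k(\cdot)$ and $s_k(\cdot)$, $k\ge1$, are the eigenvalues and singular values in decreasing order. The dimension of the negative spectral subspace is $n_-(\cdot)$. A *Helmholtz solution* is a solution of $\Delta u+\kappa^2u=0$, that is, of $\partial\bar\partial u=-\nu^2u$.

## 2. Reduction to the threshold

Write $\theta=(\cos\vartheta,\sin\vartheta)$. Let $\mathcal H$ be the space of Herglotz waves
$$u(x)=\int_0^{2\pi}g(\vartheta)e^{i\kappa\theta\cdot x}\,\frac{d\vartheta}{2\pi},\qquad \|u\|_{\mathcal H}=\|g\|_{L^2(d\vartheta/2\pi)}.$$
The functions $u_m=J_m(\kappa|z|)e^{im\arg z}$, $m\in\mathbb Z$, form an orthonormal basis. They satisfy $\bar u_m=(-1)^mu_{-m}$ and
$$\partial u_m=\nu u_{m-1},\qquad \bar\partial u_m=-\nu u_{m+1},\qquad |u_m(z)|\le\frac{(\nu|z|)^{|m|}}{|m|!}.\tag{2.1}$$

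Let $\mathcal E$ be the $L^2$ space of symmetric $3\times3$ matrix fields on $G$. For functions $u(x)$ define
$$Xu=\sqrt{\frac{2\nu f}{q}}\ \operatorname{sym}\nabla\Big(\frac{a(t)}\kappa\nabla_xu,\ b(t)u\Big),\qquad [u]=\Big(|\nabla u|^2+\frac{\kappa^2}2|u|^2\Big)^{1/2}.$$
By (2.1), $X:\mathcal H\to\mathcal E$ is compact. We put $\mu_k=s_k(X)^2$. These are the numbers written $\Lambda\pi\lambda_k(K)$ in [F].

With $a_1=a'/\kappa+b$, direct computation gives
$$\|Xu\|^2=\frac\nu q\int f\Big(\frac{2\|a\|^2}{\kappa^2}|\nabla^2u|^2+\|a_1\|^2|\nabla u|^2+2\|b'\|^2|u|^2\Big)dx .$$
The horizontal part of the eigenvalue equation for $A(\xi)$ reads $\kappa a_1'=(2\kappa^2-\Lambda)a$. Since $\Lambda\ne2\kappa^2$ and $a_1$ is odd, the vanishing of either $a$ or $a_1$ would force $a=b=0$. So both are nonzero. For Helmholtz solutions $2|\nabla^2u|^2\ge\kappa^4|u|^2$, and therefore
$$\|Xu\|^2\ge C^{-1}\int f\,[u]^2\,dx.\tag{2.2}$$
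Helmholtz solutions are real analytic, so $X$ is injective and all $\mu_k$ are positive.

Let $U=QA_0^{-1/2}$. This is an isometry $H\to\mathcal E$, and $\Pi=UU^*$ is the orthogonal projection onto $\operatorname{ran}Q$. For $s>0$ put
$$T(s)=\sqrt f\,UA_0(A_0-\Lambda+s^2)^{-1}U^*\sqrt f .$$
The Birman–Schwinger principle gives
$$N(s):=n_-(A_\alpha-\Lambda+s^2)=n_-(I-\alpha T(s)).\tag{2.3}$$

We use the following standard fact.

**(C)** If $m(\xi)$ is a bounded measurable family of compact operators and $\|m(\xi)\|\to0$ at infinity, then $m(D_x)1_K$ is compact.

To see this, truncate in $\xi$ and approximate $m$ in $L^2(d\xi)$ by step functions of finite rank. These give Hilbert–Schmidt operators.

The next lemma separates the singular part of $T(s)$, in the manner of [LSW, F, HS].

**Lemma 4.** *We have $T(s)=s^{-1}XX^*+B(s)$, where $C_0:=\sup_{s>0}\|B(s)\|<\infty$. The norm limit $B=\lim_{s\downarrow0}B(s)$ exists, and $B-\sqrt f\,\Pi\sqrt f$ is compact.*

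*Proof.* For $r$ near $\kappa$, let $\psi_{r\theta}$ be the normalised lowest eigenfunction of $A(r\theta)$, chosen smooth in $r$ with values in $H^1(J)$. Put
$$Z_rg=\sqrt f\int g(\vartheta)\,e^{ir\theta\cdot x}\,Q(r\theta)\psi_{r\theta}\,\frac{d\vartheta}{2\pi}.$$
Since $f$ has compact support, $Z_r$ is smooth in $r$ in operator norm. Also $X=\sqrt{\nu/q}\,Z_\kappa$.

Use the smooth coordinate $y=\operatorname{sgn}(r-\kappa)\sqrt{\lambda(r)-\Lambda}$. For small $y_0$, the part $|y|<y_0$ of the lowest band contributes
$$\int\frac{Z_rZ_r^*}{\lambda(r)-\Lambda+s^2}\,\frac{r\,dr}{2\pi}=\int_{-y_0}^{y_0}\frac{F(y)}{y^2+s^2}\,dy$$
to $T(s)$. Here $F$ is smooth in norm and $F(0)=\frac{\kappa}{2\pi q}Z_\kappa Z_\kappa^*=XX^*/\pi$. Since $F(y)+F(-y)-2F(0)=O(y^2)$, this integral minus $s^{-1}XX^*$ converges in norm as $s\downarrow0$.

The rest of the spectrum is separated from $\Lambda$, so its contribution also converges. Boundedness of $B(s)$ for $s\ge1$ follows from $0\le T(s)\le T(1)$. Finally,
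$$T(s)-\sqrt f\,\Pi\sqrt f=(\Lambda-s^2)\sqrt f\,U(A_0-\Lambda+s^2)^{-1}U^*\sqrt f$$
is compact by (C). Hence $B-\sqrt f\,\Pi\sqrt f$ is a norm limit of compact operators. ∎

**Proof of Theorem 3.** The last display shows that $N(s)<\infty$, so $N(s)=\#\{k:\gamma_k>s\}$. Inserting $-C_0\le B(s)\le C_0$ in (2.3) gives
$$\#\{k:\alpha\mu_k>(1+C_0\alpha)s\}\le N(s)\le\#\{k:\alpha\mu_k>(1-C_0\alpha)s\}$$
for all $s>0$. This is the assertion. In particular there are infinitely many $E_k$. ∎

For larger $\alpha$ we need a variant of M. G. Krein's theorem on weak perturbations [GK, Ch. V].

**Lemma 5.** *Let $Y$ be a compact operator with dense range in an infinite-dimensional Hilbert space. On that space let $S_\circ$ be bounded, positive and invertible. Let $S(s)$ be self-adjoint operators converging in norm, as $s\downarrow0$, to a compact perturbation of $S_\circ$. Suppose that $t_1\ge t_2\ge\dots>0$ and*
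$$\#\{k:t_k>s\}=n_-(S(s)-s^{-1}YY^*)\quad\text{for all small }s .$$
*Then $t_k\sim\lambda_k(Y^*S_\circ^{-1}Y)$.*

*Proof.* Let $D=S(0+)-S_\circ$. For every $\eta>0$ there is $C$ such that $\pm D\le\eta S_\circ+CYY^*$. Otherwise there would be unit vectors $y_j$ with
$$|\langle Dy_j,y_j\rangle|>\eta\langle S_\circ y_j,y_j\rangle+j\|Y^*y_j\|^2 .$$
Then $Y^*y_j\to0$, so $y_j\to0$ weakly and $Dy_j\to0$. This is a contradiction.

Thus for small $s$,
$$(1-2\eta)S_\circ-(s^{-1}+C)YY^*\le S(s)-s^{-1}YY^*\le(1+2\eta)S_\circ-(s^{-1}-C)YY^* .$$
Let $n(s)=n_-(S_\circ-s^{-1}YY^*)$, which is the number of eigenvalues of $Y^*S_\circ^{-1}Y$ above $s$. For $\eta<1/3$ and small $s$ we get
$$n((1+3\eta)s)\le\#\{k:t_k>s\}\le n((1-3\eta)s).$$
Since $\eta$ is arbitrary, the claim follows. ∎

Put $\mathcal R=\overline{\operatorname{ran}X}$, $\mathcal N=\ker X^*$, and
$$M=I-\alpha\sqrt f\,\Pi\sqrt f,\qquad 1-\alpha\le M\le1.\tag{2.4}$$
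Let $B_{\mathcal N}$ be the compression of $B$ to $\mathcal N$. By Lemma 4 its essential spectrum lies in $[0,1]$. Define
$$\Xi=\{\alpha\in(0,1):1/\alpha\in\sigma(B_{\mathcal N})\},\qquad d(\alpha)=n_-(I-\alpha B_{\mathcal N}).\tag{2.5}$$
Then $\Xi$ can accumulate only at $1$, and $d(\alpha)$ is finite and vanishes for small $\alpha$.

**Proposition 6.** *For every $f$ and every $\alpha\in(0,1)\setminus\Xi$,*
$$\gamma_{k+d(\alpha)}\sim\lambda_k(\alpha X^*M^{-1}X).$$

*Proof.* Decompose $\mathcal E=\mathcal R\oplus\mathcal N$. For small $s$, the $\mathcal N$ block of $I-\alpha B(s)$ is invertible and has $d(\alpha)$ negative eigenvalues. Let $S(s)$ be the Schur complement of this block, acting in $\mathcal R$. The operator $XX^*$ acts only in $\mathcal R$, so completing the square in (2.3) gives
$$N(s)=d(\alpha)+n_-(S(s)-\alpha s^{-1}XX^*).$$
Let $S_\circ$ be the corresponding Schur complement for $M$. It is positive and invertible, and $S_\circ^{-1}$ is the compression of $M^{-1}$ to $\mathcal R$. By Lemma 4, $S(s)$ converges in norm to a compact perturbation of $S_\circ$. Apply Lemma 5 with $Y=\sqrt\alpha X$ and $t_k=\gamma_{k+d(\alpha)}$. ∎

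Each $\gamma_k$ is nondecreasing in $\alpha$. Given any $\alpha\in(0,1)$, apply Proposition 6 at a larger coupling outside $\Xi$. With (2.4) and Theorem 3, this gives $C$ and $d$ such that
$$C^{-1}\mu_k\le\gamma_k\le C\mu_{k-d}\quad\text{for large }k.\tag{2.6}$$

## 3. Proof of Theorem 1

The following property replaces the subharmonicity of $\log|p|$ for polynomials $p$. The quantity $[u]^2$ is a $P$-function of the type used by Payne, Philippin and Sperb; see [Sp].

**Lemma 7.** *If $u$ is a complex Helmholtz solution in a domain, then $\log[u]+\nu^2|z|^2/2$ is subharmonic there, or identically $-\infty$.*

*Proof.* Write $u=u^1+iu^2$ with $u^l$ real, and put $w_l=\partial u^l$. Let
$$P=\tfrac14[u]^2=\sum_l\Big(|w_l|^2+\tfrac{\nu^2}2(u^l)^2\Big).$$
From $\bar\partial w_l=\partial\bar w_l=-\nu^2u^l$ we get
$$\partial P=\sum_l\bar w_l\,\partial w_l,\qquad \bar\partial\partial P=\sum_l\big(|\partial w_l|^2-\nu^2|w_l|^2\big).$$
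By Cauchy–Schwarz, $|\partial P|^2\le P\sum_l|\partial w_l|^2$. Hence $\bar\partial\partial\log(P+\eta)\ge-\nu^2$ for every $\eta>0$. Let $\eta\downarrow0$. ∎

Fix $r_0$ with $K\subset\{|z|<r_0\}$. For a nonpolar compact set $F\subset\{|z|\le r_0\}$, let $g_F$ be its Green function with pole at infinity. The representation of $g_F$ by the equilibrium measure gives
$$\log\frac{R-r_0}{\operatorname{Cap}F}\le g_F(z)\le\log\frac{R+r_0}{\operatorname{Cap}F}\qquad(|z|=R>r_0).\tag{3.1}$$
We also use the following asymptotics, for fixed $r>0$ and $m\to+\infty$:
$$J_m(\kappa r)\sim\frac{(\nu r)^m}{m!},\qquad |H^{(1)}_m(\kappa r)|\sim\frac{(m-1)!}{\pi(\nu r)^m}.\tag{3.2}$$

### Lower bound

We follow the classical argument for $n$-th root bounds on orthogonal polynomials [ST], with Lemma 7 as the input. Put $K'=K$ if $\{f>0\}$ is, up to a null set, an open set with finitely many components. Otherwise put $K'=K_*$.

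Choose $R>r_0$ such that $J_m(\kappa R)\ne0$ for all $m$. This excludes only countably many $R$. Let $u\in\mathcal H_n:=\operatorname{span}\{u_m:|m|\le n\}$ satisfy $\max_{|z|=R}|u|=1$. By (3.2), the coefficient of $u_m$ is at most $C|m|!(\nu R)^{-|m|}$ in modulus. So by (2.1), for large $n$,
$$\|u\|_{\mathcal H}\le C\sqrt n\,\frac{n!}{(\nu R)^n},\qquad [u](z)\le Cn^2\max(1,|z|/R)^{n+1}.\tag{3.3}$$

Fix $0<\sigma<\operatorname{Cap}K'/(R+r_0)$. We claim that for large $n$ every such $u$ satisfies
$$\int f[u]^2\,dx\ge\sigma^{2n}.\tag{3.4}$$

Suppose that (3.4) fails for functions $u^{(n)}$ along an infinite sequence of $n$. The functions
$$v_n=n^{-1}\big(\log[u^{(n)}]+\nu^2|z|^2/2\big)$$
are subharmonic and, by (3.3), locally uniformly bounded above. Also $\max_{|z|=R}v_n\to0$. By the compactness theorem and Hartogs' lemma [Hö, Thm. 4.1.9], a subsequence converges in $L^1_{\rm loc}$ and almost everywhere to a subharmonic function $v$ with
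$$\max_{|z|=R}v\ge0,\qquad v(z)\le\log^+(|z|/R).$$

For every $\sigma'>\sigma$, the sum $\sum_n(\sigma')^{-2n}\int f[u^{(n)}]^2$ is finite. Hence $v\le\log\sigma$ almost everywhere on $\{f>0\}$. Upper semicontinuity and the sub-mean inequality on small discs extend this bound to every point of $K_*$.

In the case of finitely many components the bound extends further to $K$, because a domain is non-thin at every point of its closure [R, Thm. 3.8.3]. Thus $v\le\log\sigma$ on $K'$ in both cases.

Let $F\subset K'$ be compact and nonpolar. In the unbounded component of $\mathbb C\setminus F$, the function $v-g_F$ is subharmonic and bounded above. Its boundary upper limits are at most $\log\sigma$. The maximum principle and (3.1) give
$$0\le\log\sigma+\log\frac{R+r_0}{\operatorname{Cap}F}.$$
Taking the supremum over $F$ contradicts the choice of $\sigma$. This proves (3.4).

Since $\dim\mathcal H_n=2n+1$, the estimates (2.2), (3.3) and (3.4) yield $s_{2n+1}(X)\ge(\sigma\nu R)^n/(C\sqrt n\,n!)$. Let $\sigma$ increase to its bound, and then let $R\to\infty$. We obtain
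$$\liminf_{n\to\infty}\big(n!\,s_{2n+1}(X)\big)^{1/n}\ge\nu\operatorname{Cap}K'.\tag{3.5}$$

### Upper bound

Let $F\subset\{|z|\le r_0\}$ be the closed $\eta$-neighbourhood of $K$, with $\eta$ small. It is a union of closed discs, so $g_F$ tends to zero at the boundary.

Take a unit vector $y\in\mathcal E$ such that the numbers $t_m=\langle Xu_m,y\rangle$ vanish for $|m|<n$. This imposes $2n-1$ linear conditions. The constants below do not depend on $n$ or $y$. Since $K$ lies strictly inside $\{|z|<r_0\}$, (2.1) gives $|t_m|\le C(\nu r_0)^{|m|}/|m|!$.

For $z\notin K$ define
$$w(z)=\big\langle X\,H_0^{(1)}(\kappa|z-\cdot\,|),\,y\big\rangle .$$
This is a Helmholtz solution outside $K$, and $[w]\le C$ on $\partial F$. By Graf's addition formula,
$$w(z)=\sum_{|m|\ge n}t_m\,H_m^{(1)}(\kappa|z|)\,e^{-im\arg z}\qquad(|z|>r_0).\tag{3.6}$$

Fix $R'>R>r_0$. By (3.2) and the recurrence for the derivative of $H^{(1)}_m$, we have $[w]\le C(r_0/R')^n$ on $|z|=R'$. Put
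$$p=\frac{\log(R'/r_0)}{\log((R'+r_0)/\operatorname{Cap}F)}.$$
Consider the part of the unbounded component of $\mathbb C\setminus F$ lying in $\{|z|<R'\}$. There the function
$$\log[w]+\nu^2|z|^2/2+np\,g_F$$
is subharmonic, and by (3.1) it is at most $C$ on the boundary. Hence
$$|w(z)|\le C\Big(\frac{\operatorname{Cap}F}{R-r_0}\Big)^{pn}\qquad(|z|=R).$$

Apply Parseval's identity to (3.6) on this circle and use (3.2). For large $n$,
$$\|X^*y\|=\Big(\sum_m|t_m|^2\Big)^{1/2}\le C\,\frac{(\nu R)^n}{(n-1)!}\Big(\frac{\operatorname{Cap}F}{R-r_0}\Big)^{pn}.$$
By the min–max principle the right side bounds $s_{2n}(X)$. Take $n$-th roots and let $n\to\infty$. Then let $R'\to\infty$, so that $p\to1$, then $R\to\infty$, and finally $\eta\downarrow0$. This gives
$$\limsup_{n\to\infty}\big(n!\,s_{2n}(X)\big)^{1/n}\le\nu\operatorname{Cap}K.\tag{3.7}$$

By Stirling's formula, (3.5) and (3.7) show that all limit points of $k\mu_k^{1/k}$ lie between $e\kappa\operatorname{Cap}K'$ and $e\kappa\operatorname{Cap}K$. A fixed shift of the index does not change these limit points. Theorem 1 now follows from (2.6). ∎

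## 4. Orthogonal polynomials

Let $\rho\ge0$ be a nonzero integrable weight supported in $\{|z|\le r_0\}$. Let $\mathcal A$ be the closure of the holomorphic polynomials in $L^2(\rho\,dx)$. Let $P_n$ be the monic orthogonal polynomials, and put $m_n=\|P_n\|^2$ and $p_n=P_n/\sqrt{m_n}$. Thus $m_n$ is the least squared norm of a monic polynomial of degree $n$.

Let $e_0,e_1,\dots$ be the standard basis of $\ell^2$. Define the compact operator
$$\Theta:\ell^2\to\mathcal A,\qquad \Theta e_m=\frac{(\nu z)^m}{m!}.$$

**Proposition 8.** *For every such weight, $s_{n+1}(\Theta)\sim\sigma_n:=\nu^n\sqrt{m_n}/n!$.*

*Proof.* **Step 1: factorisation.** The polynomial $P_n$ is the characteristic polynomial of multiplication by $z$, compressed to polynomials of degree less than $n$. So its zeros $z_1,\dots,z_n$ lie in $\{|z|\le r_0\}$, and their sum is $\sum_{j<n}\langle zp_j,p_j\rangle$. The numbers $\tau_n=\nu(z_1+\dots+z_n)/n$ are therefore bounded, and $\tau_{n+1}-\tau_n=O(1/n)$. Also $m_{n+1}\le\|zP_n\|^2\le r_0^2m_n$, so $\sigma_{n+1}/\sigma_n\to0$.

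In the basis $(p_n)$ write $\Theta=DL$ with $D=\operatorname{diag}(\sigma_n)$. Then $L$ is upper triangular with unit diagonal.

Let $\mathsf h_j$ and $\mathsf e_j$ be the complete and elementary symmetric polynomials. The quotient of $z^{n+j}$ on division by $P_n$ is $\mathsf h_j(z,z_1,\dots,z_n)$. Moreover $\Theta L^{-1}e_n=\nu^nP_n/n!$. These two facts give
$$L_{n,n+j}=\frac{\nu^jn!}{(n+j)!}\int\mathsf h_j(z,z_1,\dots,z_n)\,|p_n|^2\rho\,dx,$$
$$(L^{-1})_{n-j,n}=\frac{(-\nu)^j(n-j)!}{n!}\,\mathsf e_j(z_1,\dots,z_n).$$
The two symmetric polynomials have $\binom{n+j}j$ and $\binom nj$ terms. So both entries are bounded by $(\nu r_0)^j/j!$, and $L$ and $L^{-1}$ are bounded operators.

For fixed $j$, both $j!\,\mathsf h_j$ and $j!\,\mathsf e_j$ equal $(z_1+\dots+z_n)^j+O(n^{j-1})$. Hence
$$L_{n,n+j}=\frac{\tau_n^j}{j!}+O(1/n),\qquad (L^{-1})_{n-j,n}=\frac{(-\tau_n)^j}{j!}+O(1/n).\tag{4.1}$$

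**Step 2: singular values.** By Gram–Schmidt, $L^*=OR$, where $O$ is unitary and $R$ is upper triangular, bounded and boundedly invertible. Its diagonal is
$$R_{nn}=\min\{\|L^*x\|:x\in e_n+\operatorname{span}(e_0,\dots,e_{n-1})\}.$$
The operators $\Theta$ and $RD$ have the same singular values. Deleting the first $n$ rows of $RD$ gives
$$s_{n+1}(\Theta)\le R_{nn}\sigma_n+\|R\|\sup_{j>n}\sigma_j .$$
The operator $RD$ maps $\operatorname{span}(e_0,\dots,e_n)$ onto itself. Separating the last row of its inverse on that space gives
$$s_{n+1}(\Theta)^{-1}\le(R_{nn}\sigma_n)^{-1}+\|R^{-1}\|\max_{j<n}\sigma_j^{-1}.$$
Thus $s_{n+1}(\Theta)\sim R_{nn}\sigma_n$.

**Step 3: $R_{nn}\to1$.** It suffices to treat subsequences along which $\tau_n\to\tau$. Then $\tau_{n+i}\to\tau$ for each fixed $i\in\mathbb Z$. Identify $e_m$ with $\zeta^m$ in $L^2$ of the unit circle. By (4.1) and the summable bounds on the entries,
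$$\zeta^{-n}L^*e_{n+i}\to\zeta^ie^{\bar\tau\zeta},\qquad \zeta^{-n}L^{-1}e_{n+i}\to\zeta^ie^{-\tau/\zeta}.$$
Put
$$x_n=\sum_{j=0}^n\frac{(-\tau)^j}{j!}e_{n-j},\qquad y_n=\sum_{j\ge0}\frac{\bar\tau^j}{j!}e_{n+j}.$$
Both $\zeta^{-n}L^*x_n$ and $\zeta^{-n}L^{-1}y_n$ converge to $e^{\bar\tau\zeta-\tau/\zeta}$, which has modulus one on the circle.

Every $x\in e_n+\operatorname{span}(e_0,\dots,e_{n-1})$ satisfies $1=\langle x,y_n\rangle=\langle L^*x,L^{-1}y_n\rangle$. Therefore
$$\|L^{-1}y_n\|^{-1}\le R_{nn}\le\|L^*x_n\|,$$
and both bounds tend to $1$. ∎

From now on assume (H), translate so that $0\in\Omega$, and take
$$\rho=\frac{\alpha f}{1-\frac34\alpha f}.\tag{4.2}$$
Then $\rho$ is comparable to $f$, and $\rho/\delta^\beta$ has boundary values $\rho_0$.

The mean value inequality near $\partial\Omega$, the maximum principle and Cauchy's estimate give
$$|h(z)|+\delta(z)|h'(z)|\le C\delta(z)^{-1-\beta/2}\|h\|\qquad(z\in\Omega)\tag{4.3}$$
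for polynomials $h$. So $\mathcal A$ is a space of holomorphic functions on $\Omega$, and its weakly null sequences tend to zero locally uniformly. It follows that multiplication by a bounded function tending to zero at $\partial\Omega$ is compact from $\mathcal A$ to $L^2(\rho)$.

**Lemma 9.** *The operator $\mathcal Ih(z)=\int_0^zh(\zeta)\,d\zeta$ is compact on $\mathcal A$.*

*Proof.* Use boundary normal coordinates $(y,\delta)$. For $\delta<\eta$ with $\eta$ small, Cauchy–Schwarz gives
$$\delta^\beta|\mathcal Ih(y,\delta)-\mathcal Ih(y,\eta)|^2\le\eta\int_0^\eta r^\beta|h(y,r)|^2\,dr .$$
Integrating, we get $\|\mathcal Ih\|\le C\eta\|h\|+C\max_{\delta\ge\eta}|\mathcal Ih|$, with $C$ independent of $\eta$. The last term is at most $C_\eta\|h\|$, and it tends to zero along weakly null sequences. Since $\mathcal I$ preserves polynomials, the claim follows. ∎

The next formula is of Carleman–Suetin type; compare [Su]. We prove it for our class of weights.

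**Lemma 10.** $m_n\sim2\pi\,\Gamma(\beta+1)\,\mathfrak g\,c^{2n+2+\beta}(2n)^{-\beta-1}$.

*Proof.* By the Kellogg–Warschawski theorem, $\Psi$ extends to a smooth diffeomorphism slightly inside the unit circle. Let $\Phi$ be its inverse. The smooth functions $\bar\partial\Psi$ and $\bar\partial\Phi$ vanish outside the respective boundaries, so they vanish to infinite order on them.

In the coordinate $\zeta=re^{i\vartheta}=\Phi(z)$, as $r\uparrow1$,
$$\rho\,dx=(1+o(1))\,\omega(\vartheta)(1-r)^\beta\,dr\,d\vartheta,\qquad \omega=\rho_0(\Psi)\,|\Psi'|^{2+\beta}\Big|_{|\zeta|=1}.$$
The geometric mean of $\omega$ is $\omega_*=\mathfrak g\,c^{2+\beta}$. Put
$$\ell_n=\int_0^1(1-r)^\beta r^{2n}\,dr\sim\Gamma(\beta+1)(2n)^{-\beta-1}.$$
We must show that $m_n\sim2\pi\omega_*c^{2n}\ell_n$.

Fix $\varepsilon\in(0,1)$, and approximate $\log\omega$ uniformly by a trigonometric polynomial with the same mean. This gives a function $\phi$, the exponential of a polynomial in $1/\zeta$, with $\phi(\infty)=1$ and
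$$\big|\omega|\phi|^2/\omega_*-1\big|<\varepsilon\quad\text{on }|\zeta|=1 .$$

*Upper bound.* Let $\chi$ be a smooth cutoff, equal to $1$ near $\mathbb C\setminus\Omega$ and supported where $\Phi$ is defined. Put $F_n=\chi\,\Phi^n\phi(\Phi)$. Then $\bar\partial F_n$ is supported in $\overline\Omega$. Apart from an exponentially small term, it is bounded by $C_Nn|\Phi|^{n-1}(1-|\Phi|)^N$ for every $N$. Hence it is $O(n^{-N})$ for every $N$.

Subtracting the Cauchy transform of $\bar\partial F_n$ from $F_n$ gives an entire function $P=F_n+O(n^{-N})$, with $P\sim(z/c)^n$ at infinity. So $c^nP$ is a monic polynomial of degree $n$, and
$$m_n\le(1+\varepsilon+o(1))\,2\pi\omega_*c^{2n}\ell_n .$$

*Lower bound.* Put $F=P_n(\Psi)/\phi$ and
$$\hat F(r)=\frac1{2\pi}\int_0^{2\pi} F(re^{i\vartheta})e^{-in\vartheta}\,d\vartheta .$$
The Laurent expansion at infinity gives $\hat F(1)=c^n$. By (4.3) and the flatness of $\bar\partial\Psi$, we have $|\bar\partial F|\le C\sqrt{m_n}$ just inside the circle. Stokes' theorem for $F\zeta^{-n-1}d\zeta$ on $\{r<|\zeta|<1\}$ then yields
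$$|\hat F(r)-c^nr^n|\le C(1-r)\sqrt{m_n}.$$
Bessel's inequality on each circle gives
$$m_n\ge(1-\varepsilon-o(1))\,2\pi\omega_*\int_{1-n^{-1/2}}^1|\hat F(r)|^2(1-r)^\beta\,dr .$$
The square root of the last integral is at least $(1-o(1))c^n\sqrt{\ell_n}-o(1)\sqrt{m_n}$. Absorb the second term into the left side, and let $\varepsilon\downarrow0$. ∎

## 5. Proof of Theorem 2

By Proposition 6 we must understand $M^{-1}$ on the range of $X$. We show that, modulo compact operators, it acts there as multiplication by $(1-\frac34\alpha f)^{-1}$.

### Holomorphic shears

The matrices
$$\Sigma_\pm=\frac12\begin{pmatrix}1&\pm i\\ \pm i&-1\end{pmatrix},\qquad \Sigma_0=\frac1{\sqrt2}\begin{pmatrix}1&0\\0&1\end{pmatrix}$$
form an orthonormal basis of the symmetric $2\times2$ matrices. We extend them by zero to $3\times3$ matrices. In this basis,
$$\nabla_x^2u=2\,\partial^2u\,\Sigma_++2\,\bar\partial^2u\,\Sigma_-+2\sqrt2\,\partial\bar\partial u\,\Sigma_0.\tag{5.1}$$

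For $j=1,2$, let $\mathcal B_j$ be the Fourier multiplier $e^{2ij\vartheta}$, where $\vartheta=\arg\xi$. It is a power of the conjugate Beurling transform. Its principal value kernel is a constant multiple of $(\zeta-z)^{j-1}(\bar\zeta-\bar z)^{-j-1}$.

**Lemma 11.** *The map $h\mapsto\mathcal B_j(\rho h)|_\Omega$ is compact from $\mathcal A$ to $L^2(\Omega)$.*

*Proof.* If $\beta>0$, then $\rho$ tends to zero at the boundary, and already $h\mapsto\rho h$ is compact.

Let $\beta=0$. Then the norm of $\mathcal A$ is equivalent to that of $L^2(\Omega)$. Modulo a compact operator, we may replace $\rho$ by a continuous function on $\overline\Omega$ with the same boundary values.

The commutator of $1_\Omega\mathcal B_j1_\Omega$ with a continuous function is compact. Indeed, its kernel is weakly singular when the function is Lipschitz, and the general case follows by uniform approximation. So it suffices to treat $h\mapsto\mathcal B_j(1_\Omega h)|_\Omega$.

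Let $\zeta^*$ be the normal reflection of $\zeta$ in $\partial\Omega$. Let $\chi$ be a smooth cutoff to a thin collar, equal to $1$ near $\partial\Omega$. For a polynomial $h$ and $z\in\Omega$, two applications of Stokes' theorem give
$$\mathcal B_j(1_\Omega h)(z)=C_j\oint_{\partial\Omega}\frac{(\zeta-z)^{j-1}h(\zeta)}{(\bar\zeta-\bar z)^j}\,d\zeta
=C_j'\int_\Omega h(\zeta)(\zeta-z)^{j-1}\,\bar\partial_\zeta\frac{\chi(\zeta)}{(\overline{\zeta^*}-\bar z)^j}\,dA(\zeta).$$
In the first application, the integral over a small circle about $z$ vanishes by Cauchy's theorem.

On $\partial\Omega$ the differential of the reflection is anticonformal. Hence $\bar\partial_\zeta\overline{\zeta^*}=O(\delta(\zeta))$. Also $|\zeta^*-z|\ge\delta(\zeta)$, and therefore $|\zeta-z|\le3|\zeta^*-z|$. The kernel of the last integral is thus $O(|\zeta-z|^{-1})$, and it defines a compact operator on $L^2(\Omega)$. ∎

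Let $\bar{\mathcal A}$ be the space of complex conjugates of elements of $\mathcal A$. Write $\equiv$ for equality modulo a compact linear function of $h$.

**Lemma 12.** *For $h\in\mathcal A$,*
$$M^{-1}\big(\sqrt f\,a\,h\,\Sigma_+\big)\equiv\frac{\sqrt f}{1-\frac34\alpha f}\,a\,h\,\Sigma_+ .$$
*The same holds for $h\in\bar{\mathcal A}$ with $\Sigma_-$ in place of $\Sigma_+$.*

*Proof.* The projection $\Pi$ is a Fourier multiplier in $x$, and its symbol $\Pi(\xi)$ projects onto $\operatorname{ran}Q(\xi)$. Write $\xi=|\xi|\theta$ and
$$\mathbf n=\theta^\perp\otimes\theta^\perp=-\tfrac12e^{-2i\vartheta}\Sigma_+-\tfrac12e^{2i\vartheta}\Sigma_-+\tfrac1{\sqrt2}\Sigma_0 .$$
Since $\xi\cdot\theta^\perp=0$, the field $a\,\mathbf n$ is orthogonal to $\operatorname{ran}Q(\xi)$.

Every symmetric $2\times2$ matrix orthogonal to $\mathbf n$ has the form $\operatorname{sym}(\theta\otimes w)$ with $w\in\mathbb C^2$. The function $a$ is smooth, even and of mean zero. So $v=(aw/(i\sqrt2|\xi|),\,0)$ lies in the domain of $Q(\xi)$, and
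$$Q(\xi)v=a\operatorname{sym}(\theta\otimes w)+O(|w|/|\xi|)\quad\text{in }L^2(J).$$
Consequently, up to an error $O(1/|\xi|)$, the field $\Pi(\xi)(a\Sigma_+)$ equals
$$a\big(\Sigma_+-\langle\Sigma_+,\mathbf n\rangle\mathbf n\big)=a\Big(\tfrac34\Sigma_+-\tfrac14e^{4i\vartheta}\Sigma_-+\tfrac1{2\sqrt2}e^{2i\vartheta}\Sigma_0\Big).$$
The error contributes a compact operator by (C), and the last two terms do so by Lemma 11. Thus
$$\sqrt f\,\Pi(\rho\,a\,h\,\Sigma_+)\equiv\tfrac34\sqrt f\,\rho\,a\,h\,\Sigma_+ .$$

Let $y=\sqrt f\,(1-\frac34\alpha f)^{-1}a\,h\,\Sigma_+$. Then $\alpha\sqrt f\,y=\rho\,a\,h\,\Sigma_+$, and so
$$My\equiv y-\tfrac34\alpha f\,y=\sqrt f\,a\,h\,\Sigma_+ .$$
Apply $M^{-1}$. The second statement follows because $M$ commutes with complex conjugation. ∎

### Factorisation of $X$

For $h\in\mathcal A$ define the Vekua-type series (compare [V])
$$Vh=\nu^2\sum_{j\ge0}\frac{(-\nu^2\bar z)^j}{j!}\,\mathcal I^{j+2}h .$$
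By (4.3) and the boundedness of $\mathcal I$, it converges locally uniformly in $\Omega$. Termwise differentiation shows that $Vh$ is a Helmholtz solution. The power series of $J_{m+2}$ gives
$$V\big((\nu z)^m/m!\big)=u_{m+2}.\tag{5.2}$$

Every derivative of $Vh$ of order at most two is given by a series that converges in the norm of operators $\mathcal A\to L^2(\rho)$. All its terms contain a positive power of $\mathcal I$, except for the term $\nu^2h$ in $\partial^2Vh$. By Lemma 9, $\partial^2Vh\equiv\nu^2h$, and the other derivatives $\partial^i\bar\partial^lVh$ with $i+l\le2$ are $\equiv0$.

On $\mathcal Y=\mathbb C^3\oplus\mathcal A\oplus\bar{\mathcal A}$ define a bounded operator $\mathcal V:\mathcal Y\to\mathcal E$ by
$$\mathcal V(\mathbf c,h_+,h_-)=Xu,\qquad u=\sum_{|m|\le1}\mathbf c_mu_m+Vh_++\overline{V\overline{h_-}}.$$
By (5.1) and the definition of $X$,
$$\mathcal V(\mathbf c,h_+,h_-)\equiv\sqrt{2\nu^3/q}\ \sqrt f\,a\,(h_+\Sigma_++h_-\Sigma_-).\tag{5.3}$$

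The operator $\mathcal V$ is injective. Indeed, if $Xu=0$, then $u=0$ in $\Omega$ by (2.2) and analyticity. For $m\ge0$ the series gives
$$\partial^{m+2}u(0)=\nu^2\partial^mh_+(0),\qquad \bar\partial^{m+2}u(0)=\nu^2\bar\partial^mh_-(0).$$
So $h_\pm=0$, and then $\mathbf c=0$.

Put $\mathcal T=\alpha\mathcal V^*M^{-1}\mathcal V$. Combining (5.3), Lemma 12, (4.2) and the orthogonality of $\Sigma_+$ and $\Sigma_-$ gives
$$\mathcal T=C_1I+\text{compact},\qquad C_1=\frac{2\nu^3\|a\|^2}{q}.$$
Since $\mathcal T$ is nonnegative and injective, the Fredholm alternative shows that it is positive and invertible.

Use the orthonormal basis $\{u_0,u_{\pm1}\}\cup\{u_{m+2}\}_{m\ge0}\cup\{\bar u_{m+2}\}_{m\ge0}$ to identify $\mathcal H$ with $\mathbb C^3\oplus\ell^2\oplus\ell^2$. Let
$$Y=I_3\oplus\Theta\oplus\bar\Theta,\qquad \bar\Theta e_m=(\nu\bar z)^m/m! .$$
Then $Y$ is compact with dense range in $\mathcal Y$, and $X=\mathcal VY$ by (5.2). Lemma 5, applied with $S(s)=\mathcal T^{-1}$ and $S_\circ=C_1^{-1}I$, gives
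$$\lambda_k(\alpha X^*M^{-1}X)=\lambda_k(Y^*\mathcal TY)\sim C_1\,s_k(Y)^2.\tag{5.4}$$

### Conclusion

The singular values of $Y$ consist of three ones and two copies of the singular values of $\Theta$. Hence $s_{2n}(Y)=s_{2n+1}(Y)=s_{n-1}(\Theta)$ for large $n$. For $\alpha\notin\Xi$ and $j\in\{0,1\}$, Proposition 6, (5.4) and Proposition 8 now give
$$\gamma_{2n+j+d(\alpha)}\sim\frac{2\nu^3\|a\|^2}{q}\cdot\frac{\nu^{2n-4}\,m_{n-2}}{((n-2)!)^2}.$$
Insert Lemma 10 and $((n-2)!)^2\sim2\pi n^{-3}(n/e)^{2n}$, and recall that $\nu=\kappa/2$. The result is
$$\gamma_{2n+j+d(\alpha)}\sim\frac{\|a\|^2\,\Gamma(\beta+1)\,\mathfrak g}{2q\kappa}\Big(\frac{2n}{c}\Big)^{2-\beta}\Big(\frac{e\kappa c}{2n}\Big)^{2n}.$$
Squaring proves (1.3).

Taking logarithms gives (1.2) with remainder $O(\log k)$ for $\alpha\notin\Xi$. Every $\alpha\in\Xi$ lies between two couplings outside $\Xi$, and $E_k$ is monotone in $\alpha$. So the same remainder holds for all $\alpha\in(0,1)$. ∎
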